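# Escape from a Weakly Damped Potential Well at Zero or Very Low Temperatures: Limit Distributions and a $T^{4/5}$ Law

Claude

*Autonomous unpublished manuscript*

## Abstract

The escape statistics of a slowly tilted, weakly damped pendulum are derived from the full Langevin equation. Simulations have indicated an abrupt change of behavior when the ratio $\kappa$ of damping to sweep rate equals one. We prove that the limiting zero-temperature escape current is analytic at $\kappa=1$, and that discontinuities occur only for large initial angles and above a threshold lying between 1.25 and 2.41. At nonzero temperature the limiting distributions are obtained explicitly. A fixed initial angle gives a Gaussian of width proportional to $T^{1/2}$. Near the critical force, a single noncentral law accounts for initial conditions, damping and temperature together. For a thermal initial state it is a Weibull distribution of width proportional to $T^{4/5}$. This law replaces the Kramers $T^{2/3}$ law until $\kappa$ approaches $(k_BT/E)^{-2/3}$.

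# 1) INTRODUCTION

Escape from a well that is gradually made shallower is usually described by inserting the instantaneous barrier into the Kramers rate [1]. The resulting distribution of escape forces has a width that scales as $T^{2/3}$, up to logarithms [2,3]. The standard example is the pendulum, or current-biased Josephson junction,

$$\ddot\varphi+\alpha\dot\varphi=-\frac{\partial U}{\partial\varphi}+\sqrt{2\alpha\theta}\,\dot W,\qquad U=1-\cos\varphi-\eta\varphi,\qquad \eta=\varepsilon t. \tag{1}$$

Here $W$ is a Brownian motion, $\theta=k_BT/E$ is the temperature in units of the energy scale $E$, and $\varepsilon$ is the sweep rate. The escape current $\eta_E$ is the first value of $\eta$ at which $\varphi$ reaches the hilltop $\varphi_s=\pi-\arcsin\eta$.

Nonstationary effects at low damping were considered long ago [4]. Cheng et al. [5] studied them systematically by simulation (see also [6,7]). They found that $\eta_E$ is controlled by $\kappa=\alpha/\varepsilon$ and reported a transition at $\kappa=1$, width exponents between 0.5 and 0.7, and a saturation of the width for random initial angles. Their analytical model is a barrier-lowering estimate for $\alpha=0$. Chai et al. [8] have since proposed photon detectors working in this regime, again on the basis of simulations.

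The closest mathematical work is Neishtadt's theory of deterministic averaging through a separatrix [9]; our Result I without noise is an instance of that theory. Related tools are stochastic averaging [10] and corrected test functions [11]. Reading an action from the moment at which a particle spills out of a well is also an established technique for atom traps [12]. Our contribution is to obtain the distribution of $\eta_E$ when sweep rate and temperature vanish together, including the case in which $\kappa$ diverges and the well degenerates at the moment of escape.

Sect. 2 treats the zero-temperature escape current. Sect. 3 derives the thermal distributions and contains the main result, eq. (13). Sect. 4 relates these to simulations and junction parameters, and sect. 5 summarizes.

# 2) ZERO TEMPERATURE

Put $p=\dot\varphi$, $\delta=1-\eta$, $\nu=\kappa\theta$ and $\ell=\ln(1/\varepsilon)$. We retain a weak noise in this section because the same estimates are needed in sect. 3. Throughout, $\varepsilon\to0$, the number $a>0$ is fixed but arbitrarily small, and

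$$\nu=0\qquad\text{or}\qquad \varepsilon^{1/a}\le\nu\le\varepsilon^{a}.$$

The letters $c,C$ denote positive constants, and $x\lesssim y$ means $|x|\le\ell^Cy$. An event is *overwhelming* if it fails with probability smaller than every power of $\varepsilon$. For $\nu=0$, statements are understood to hold outside a set of initial states whose area is smaller than every power of $\varepsilon$.

Freeze $\eta$ and remove damping and noise. Let $J(\varphi,p,\eta)$ be the area enclosed by the orbit through $(\varphi,p)$, and $P$ its period. A start from rest at the angle $\varphi_0$ has area

$$J_0=4\int_0^{|\varphi_0|}\sqrt{2(\cos\varphi-\cos\varphi_0)}\,d\varphi\le\pi\varphi_0^2 .$$

The separatrix is $p=\pm v(\varphi)$, where $v^2=2[U(\varphi_s)-U(\varphi)]$, and $\varphi_l$ is its left turning point. Its area $A(\eta)$ satisfies

$$A=2\int_{\varphi_l}^{\varphi_s}v\,d\varphi,\qquad A'=-2\int_{\varphi_l}^{\varphi_s}\frac{\varphi_s-\varphi}{v}\,d\varphi,\qquad A(0)=16. \tag{2}$$

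**Result I.** *For $0<J_0<16$ let $\eta_*$ be the smallest root of*

$$G(\eta)\equiv e^{\kappa\eta}A(\eta)=J_0. \tag{3}$$

*Uniformly on compact sets of $(J_0,\kappa)$ where $G'(\eta_*)<0$, the event $|\eta_E-\eta_*|\lesssim\varepsilon+\sqrt\nu$ is overwhelming.*

We first examine what eq. (3) implies for the dependence on $\kappa$. With $\varphi=\pi/2+\delta^{1/2}x$,

$$\delta^{-3/2}v^2=2\int_x^{x_s}\left[1-\frac{1-\cos(\delta^{1/2}\xi)}{\delta}\right]d\xi .$$

The integrand vanishes at $x_s$. It increases with $\delta$, because $(1-\cos y)/y^2$ decreases on $[0,2\pi]$. Hence $A\delta^{-5/4}$ increases with $\delta$. At $\delta=0$ the integrand is $1-\xi^2/2$ and the area is elementary, so

$$A\ge C_0\delta^{5/4},\qquad -\frac{A'}{A}\ge\frac{5}{4\delta},\qquad C_0=\lim_{\delta\to0}\frac{A}{\delta^{5/4}}=\frac{24}{5}\,2^{5/4}\simeq11.42 . \tag{4}$$

Define $\kappa_c=\inf(-A'/A)$. Averaging $-A'/A$ over $[0,1/2]$ and using eq. (4) gives

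$$5/4\le\kappa_c\le2\ln(10/3)<2.41 .$$

For $\kappa<\kappa_c$ we have $G'<0$ everywhere, so $\eta_*$ is analytic. In particular, there is no singularity at $\kappa=1$.

For $\kappa>\kappa_c$, $G$ first falls below 16, since the second integral in eq. (2) diverges at $\eta=0$. It then rises on some interval and finally vanishes. The smallest root therefore jumps at some $J_0<16$.

Such jumps require large angles. If $G'\ge0$ at a root, then $\kappa\ge5/(4\delta)$, and $J_0\ge C_0[\delta e^{(1-\delta)/\delta}]^{5/4}\ge C_0$. Thus for $J_0<C_0$, which includes $0<|\varphi_0|\le0.6\pi$, $\eta_*$ is analytic for *all* $\kappa\ge0$.

We now prove Result I.

*Removing the oscillations.* With $\eta$ as time, the generator of eq. (1) is $\varepsilon^{-1}\mathcal D+\mathcal S$. Here $\mathcal D$ is the derivative along the frozen motion and $\mathcal S=\partial_\eta-\kappa p\partial_p+\nu\partial_p^2$. Integrating along the frozen orbit that starts at $(\varphi,p)$, define

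$$u_1=\int_0^P\left(t-\tfrac P2\right)\varphi(t)\,dt,\qquad u_2=\int_0^P\left(t-\tfrac P2\right)p(t)^2dt,\qquad u=u_1+\kappa u_2 .$$

We have $J=\int_0^Pp^2dt$, $J_p=Pp$ and $J_\eta=\int_0^P\varphi\,dt-P\varphi$. Integration by parts gives $\mathcal Du_1=-J_\eta$ and $\mathcal Du_2=-F$, where $F=J-Pp^2$. The corrected area $Y=J+\varepsilon u$ therefore obeys exactly

$$dY=(-\kappa J+\nu J_{pp}+\varepsilon\mathcal Su)\,d\eta+\sqrt{2\nu}\,Y_p\,dB, \tag{5}$$

where $B$ is a Brownian motion in $\eta$.

All these functions are smooth inside the well. Let $h=(p^2-v^2)/2$ be the energy relative to the hilltop. For $\eta$ in a compact subset of $(0,1)$, the period has the standard form $P=-a_1\ln|h|+a_2$ near $h=0$. The coefficients are analytic in $(h,\eta)$, and $a_1(0,\eta)=1/\omega$ with $\omega=(1-\eta^2)^{1/4}$.

The linearized motion differs from that at the hilltop by $O(|\varphi-\varphi_s|)$, whose integral over a period is bounded. By Gronwall's inequality, derivatives of the frozen flow of order $k=1,2$ are at most $Ce^{k\omega P}\le C|h|^{-k}$ for $t\le P$. Consequently

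$$\partial^kP,\ \partial^ku\lesssim|h|^{-k}\qquad(k=0,1,2). \tag{6}$$

*Approach to the separatrix.* We use the exponential inequality for a continuous local martingale $X$ starting at zero [13]:

$$\Pr\left[\sup\left(X-\tfrac\beta2\langle X\rangle\right)\ge x\right]\le e^{-\beta x}\qquad(\beta,x>0). \tag{7}$$

Choose a window $[\eta_*-c_0,\eta_*+2c_0]\subset(0,1)$ on which $G'\le-c$. Before this window, $G-J_0\ge c_1>0$. Put $\mu=\varepsilon+\nu$ and $b=\mu\ell^n$, with $n$ large and fixed. Stop at the first value $\tau$ of $\eta$ at which $h=-b$, or $|e^{\kappa\eta}J-J_0|=c_1/2$, or $\eta=\eta_*+c_0$. Up to $\tau$, eqs. (5) and (6) give

$$d(e^{\kappa\eta}Y)=r\,d\eta+dX,\qquad r\lesssim\frac{\mu}{|h|},\qquad \frac{d\langle X\rangle}{d\eta}=2\nu e^{2\kappa\eta}Y_p^2\lesssim\nu, \tag{8}$$

with powers of $\ell$ independent of $n$. By eq. (7), $X\lesssim\sqrt\nu$ overwhelmingly, and $r=o(1)$ for large $n$. This excludes the second stopping condition. It also excludes the third, which would require $J>A$. Hence $h(\tau)=-b$.

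In the window the gap $D=G-e^{\kappa\eta}Y$ satisfies $c|h|\le D\lesssim|h|$, because $A-J$ is the integral of $P$ over energy. Itô's formula gives

$$d\ln D\le-\frac{c}{2D}\,d\eta-\frac{dX}{D}.$$

For large $n$ the quadratic variation of the last term is at most $\int d\eta/D$. Eq. (7) with $\beta=c/2$ and $x=\ell^2$ then yields $\int d\eta/D\le C\ell^2$ overwhelmingly. Thus $\int|r|\,d\eta\lesssim\mu$, and $G(\tau)-J_0-X(\tau)\lesssim b$. Expanding $G$ gives

$$\tau-\eta_*-X(\tau)/G'(\eta_*)\lesssim b. \tag{9}$$

*Passage over the hilltop.* We first show that the path does not linger there. Choose a strip $|\varphi-\varphi_s|\le r_0$ in which $U''\le-c$. Condition on the past at an integer time $t=k$, on the Brownian bridge over $[k,k+1]$, and on all later increments. The increment $W(k+1)-W(k)$ remains standard normal.

Suppose two values of this increment, differing by $x>0$, both keep the path in the strip until $k+\ell^2$. The difference $y$ of the two paths starts from rest and satisfies

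$$\ddot y+\alpha\dot y=q(t)y+\sqrt{2\varepsilon\nu}\,x\,\mathbf 1_{[k,k+1]},\qquad q(t)\ge c .$$

It grows exponentially, so $x\le Ce^{-c\ell^2}/\sqrt{\varepsilon\nu}$. This bounds the probability of such a stay. Summing over the $O(1/\varepsilon)$ values of $k$ shows that, overwhelmingly, no stay in the strip exceeds $\ell^2+1$. For $\nu=0$ we vary $p(k)$ instead, and use the fact that the flow multiplies areas by $e^{-\alpha t}$.

Next put $\zeta=\kappa A/|A'|$, so that $1-\zeta\ge c$ in the window, and define

$$f(\varphi,\eta)=\frac1v\int_{\varphi_l}^{\varphi}\left[\kappa v-\zeta\,\frac{\varphi_s-\varphi'}{v}\right]d\varphi' .$$

This function extends analytically through $\varphi_l$, where the square roots cancel. It also extends through $\varphi_s$, where the integral vanishes by eq. (2). Using $p^2=v^2+2h$ we obtain

$$d(h+\varepsilon pf)=\left[(1-\zeta)(\varphi_s-\varphi)+\nu+O(|h|+\varepsilon)\right]d\eta+\sqrt{2\nu}\,(p+\varepsilon f)\,dB .$$

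Follow the path on $[\tau,\tau+\Delta]$, with $\Delta=b\ell^8$, as long as it has not escaped. Overwhelmingly the martingale is $O(b\ell^5)$ and $|h|\le C\Delta$. Since the path cannot linger and its speed is bounded, the first drift term contributes at least $c\Delta/\ell^2=cb\ell^6$ in the first half of this interval. Hence $h>0$ throughout the second half, which lasts a time $t\ge\ell^8/2$.

During that half the path is outside the strip within a time $\ell^2+1$. Over bounded times it follows the separatrix motion up to $o(1)$, so it soon has $p>0$ and $\varphi>\varphi_l$. From then on $h>0$ forces $p>v$. The path moves monotonically to the right, cannot linger, and passes $\varphi_s$.

Thus $0\le\eta_E-\tau\le\Delta$, which together with eq. (9) proves Result I.

The proof uses only an analytic potential with a nondegenerate minimum and hilltop and a simple turning point. It therefore holds uniformly for compact families of such potentials, and for any starting value of $\eta$.

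# 3) NON-ZERO TEMPERATURE

We begin with a fixed initial oscillation.

**Result II.** *Fix $J_0$ and $\kappa>0$ as in Result I, and let $\theta\ge\varepsilon^{2-a}$. Then $(\eta_E-\eta_*)/\sigma$ converges in distribution to a standard normal variable, where*

$$\sigma^2=\frac{2\kappa\theta J_0}{G'(\eta_*)^2}\int_0^{\eta_*}e^{\kappa\eta}\,\bar P(\eta)\,d\eta \tag{10}$$

*and $\bar P(\eta)$ is the period of the frozen orbit of area $J_0e^{-\kappa\eta}$.*

The error in eq. (9) and the delay $\Delta$ are both $o(\sqrt\nu)$. By the martingale central limit theorem, it suffices to find the limit in probability of $\langle X\rangle(\tau)/\nu$.

Away from $\eta_*$ we have $Y_p^2=P(J-F)+o(1)$ and $J=J_0e^{-\kappa\eta}+o(1)$. Itô's formula for $\varepsilon u_2$ shows that $\int F\,d\eta\to0$ uniformly, so the term in $F$ drops out.

Near $\eta_*$ we have $Y_p^2\le C(1+\ln^2|h|)$. Moreover $|h|\ge c(A-J)^2\ge c(\eta_*-\eta)^2$ as long as $\eta_*-\eta\ge\mu^{1/3}$, which gives an integrable bound. The remaining stretch contributes $\lesssim\mu^{1/3}$. This proves eq. (10).

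We turn to escape near $\eta=1$, where the residual oscillation and the thermal motion compete. Let $P_0=2\pi(1-\eta^2)^{-1/4}$ be the period of small oscillations, and define

$$g(\kappa)=\kappa\int_0^1\frac{e^{-\kappa(1-\eta)}}{(1-\eta^2)^{1/4}}\,d\eta,\qquad N=2\pi\theta g(\kappa),\qquad M=J_0e^{-\kappa}+N. \tag{11}$$

One has $g\simeq1.198\kappa$ for small $\kappa$ and $g\simeq\Gamma(3/4)(\kappa/2)^{1/4}$ for large $\kappa$. All parameters may now depend on $\varepsilon$, and $\kappa$ may diverge.

**Result III.** *Let $0\le J_0\le J_{\max}<16$, and suppose that*

$$M\ge\varepsilon^{1-a},\qquad(1+\kappa)M^{4/5}\le\varepsilon^a,\qquad J_0e^{-\kappa}/M\to\rho . \tag{12}$$

*Then, in distribution,*

$$\boxed{\ \frac{C_0(1-\eta_E)^{5/4}}{M}\ \longrightarrow\ \left|\sqrt\rho+\sqrt{1-\rho}\,Z\right|^2\ } \tag{13}$$

*where $Z$ is a circular complex Gaussian variable with $\mathbb E|Z|^2=1$.*

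We prove this by following the motion up to $\eta_1=1-\delta_1$, where $\delta_1=RM^{4/5}$ and $R$ is a large constant. The rest of the sweep is then reduced to Result I.

*Estimates in the shrinking well.* Put $\chi=\varepsilon/M\le\varepsilon^a$. Eq. (11) implies $\nu\le C(1+\kappa)^{3/4}M$. Therefore, for $\delta\ge\delta_1$,

$$\tilde\nu\equiv\nu M^{-2/5}\le C\varepsilon^{3a/4},\qquad \varepsilon P_0\left(\frac1\delta+\kappa+\frac{\nu P_0}{M}\right)\le C\chi. \tag{14}$$

Fix $q$ between $J_{\max}/16$ and 1, and let $\tau$ now be the first $\eta$ at which $J=qA$. Introduce

$$z=\left(\delta^{-1/2}(\varphi-\arcsin\eta),\ \delta^{-3/4}p\right).$$

The scaled potential is analytic in $\delta^{1/2}$. On $J\le qA$, the functions $\delta^{-5/4}J$, $\delta^{1/4}P$, $u_1$ and $u_2/\delta$ are therefore smooth in $(z,\delta^{1/2})$, including at $\delta=0$. Also, $|z|^2$ is comparable to $J\delta^{-5/4}$, $u_2/\delta=O(|z|^2)$, and both $P$ and $J_{pp}$ equal $P_0[1+O(|z|^2)]$. A derivative $\partial_p$ costs a factor $\delta^{-3/4}$, and $\partial_\eta$ costs $\delta^{-1}$.

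Add a constant $C\varepsilon$ to $Y$, so that $Y\ge(J+\varepsilon)/2$ and $|Y-J|\le C(\varepsilon+\chi J)$. Eqs. (5) and (14) then give

$$dY=(-\kappa Y+\nu P_0+r_1)\,d\eta+\sqrt{2\nu}\,Y_p\,dB,\qquad Y_p^2=P_0(Y-F+r_2), \tag{15}$$

$$|r_1|\le C\left[\frac\varepsilon\delta+\varepsilon\kappa+\chi\kappa Y+(\chi+|z|^2)\nu P_0\right],\qquad |r_2|\le C\left[\varepsilon+(\chi+|z|^2)Y\right].$$

*Early escape is improbable.* With $\kappa'=(1-C\chi)\kappa$, the drift of $Y$ is at most $-\kappa'Y+C(\nu P_0+\varepsilon\kappa+\varepsilon/\delta)$. Integrating,

$$\mathbb E[Y;\tau>\eta]\le C(J_0e^{-\kappa'\eta}+M)\le C'(J_0e^{-\kappa\eta}+M). \tag{16}$$

For the last step, note that $e^{C\chi\kappa\eta}\le2$ if $\kappa\eta\le\ell^2$, while otherwise $J_0e^{-\kappa'\eta}\le M$. The same distinction gives $\kappa J_0e^{-\kappa}\le\ell^2M$.

For $\eta\le1/2$ the source terms and the martingale tend to zero. Thus $Y\le J_0e^{-\kappa'\eta}+o(1)$ uniformly, in probability. The right side tends to zero at every fixed $\eta>0$, and $J_0\le J_{\max}<qA(0)$. Hence $\Pr(\tau\le1/2)\to0$.

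For $1/2\le\eta\le\eta_1$ use the weight

$$w=e^{-\kappa'\delta}\delta_1^{-5/4}+\left(\frac{\kappa}{\kappa\delta+2}\right)^{5/4}.$$

It satisfies $dw/d\eta\le\kappa'w$ and $w\ge c\delta^{-5/4}$, so $wY\ge c$ at $\tau$. By eq. (16), $\mathbb E[wY;\tau>1/2]\le CR^{-5/4}+o(1)$ at $\eta=1/2$. The source terms add at most

$$C\int_{1/2}^{\eta_1}w\left(\nu P_0+\varepsilon\kappa+\frac\varepsilon\delta\right)d\eta\le CM\left(\delta_1^{-5/4}+\kappa^{5/4}\right).$$

Optional stopping and eq. (12) now give

$$\Pr(\tau\le\eta_1)\le CR^{-5/4}+o(1). \tag{17}$$

*Distribution of the area.* Fix $s>0$ and define

$$m(\eta)=\nu\int_\eta^1e^{-\kappa(1-\eta')}P_0\,d\eta',\qquad\lambda=\frac{se^{-\kappa\delta}}{M+sm},\qquad\psi=\frac{Me^{-\lambda Y}}{M+sm}.$$

This is the Laplace transform associated with Feller's square-root diffusion [14]. We have $\lambda'=\kappa\lambda+\nu P_0\lambda^2$, and the prefactor of $\psi$ has logarithmic derivative $\nu P_0\lambda$. By eq. (15) the drift of $\psi$ is exactly

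$$\psi\left(-\lambda r_1+\nu P_0\lambda^2r_2\right)-KF,\qquad K=\nu P_0\lambda^2\psi. \tag{18}$$

We show that its expected integral up to $\min(\tau,\eta_1)$ tends to zero. The functions $(\lambda Y)^k\psi$ are bounded, $\lambda\varepsilon\le s\chi$, and $\int\nu P_0\lambda\,d\eta\le s$. Eq. (16) gives

$$\lambda\,\mathbb E[Y;\tau>\eta]\le C\left(J_0e^{-\kappa}/M+e^{-\kappa\delta}\right).$$

The parts of $r_1,r_2$ that contain $|z|^2$ thus contribute at most $C\nu\int_{\delta_1}^1\delta^{-3/2}d\delta\le C\tilde\nu$. Their other parts contribute at most $C\chi\ell^2$.

To remove $-KF$, subtract $\varepsilon Ku_2$ from $\psi$ and use $\mathcal Du_2=-F$. The scaling bounds above give

$$|u_2|\le CP_0Y,\qquad|\mathcal Su_2|\le C(1+\kappa P_0Y+\nu P_0^2),\qquad|Y_p\,\partial_pu_2|\le CP_0^2Y.$$

The drift of $K$ has modulus at most $CK(1+\lambda Y)(1/\delta+\kappa+\nu P_0\lambda)$. By eq. (14), the correction $\varepsilon Ku_2$ is $O(\chi)$. Its three remaining drift terms come from $\mathcal Su_2$, from the drift of $K$, and from the cross variation. Each is $O(\chi\nu P_0\lambda)$, so each integrates to $O(\chi)$.

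The stopped expectation of $\psi$ is therefore conserved up to $o(1)$. We have $m(0)=N$, while at $\eta_1$ both $m/M$ and $\kappa\delta_1$ tend to zero. With eq. (17),

$$\mathbb E\left[e^{-sJ(\eta_1)/M};\tau>\eta_1\right]=\frac{\exp\left[-\dfrac{s\rho}{1+s(1-\rho)}\right]}{1+s(1-\rho)}+O(R^{-5/4})+o(1), \tag{19}$$

where the constant in $O(R^{-5/4})$ does not depend on $s$. The leading term is the Laplace transform of the right side of eq. (13).

*The final stretch.* Substitute $\varphi=\pi/2+M^{2/5}x$, $\eta=1+M^{4/5}\tilde\eta$ and $t=M^{-1/5}\tilde t$. Areas are divided by $M$. Eq. (1) keeps its form, with $(\varepsilon,\kappa,\nu)$ replaced by $(\chi,\kappa M^{4/5},\tilde\nu)$, and the force converges analytically to $\tilde\eta+x^2/2$.

Unless it is zero, $\tilde\nu$ lies between two fixed positive powers of $\chi$. Result I therefore applies from $\tilde\eta=-R$. For any $j>0$, on the event that $\tau>\eta_1$ and $J(\eta_1)\ge jM$, it gives overwhelmingly

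$$C_0(1-\eta_E)^{5/4}=J(\eta_1)+o(M).$$

For $\nu=0$, carrying the exceptional set back to $t=0$ multiplies its scaled area by at most $Me^\kappa\le16$.

The limit law in eq. (19) has no atom at zero. Letting $\varepsilon\to0$, then $R\to\infty$, then $j\to0$ proves Result III.

*Thermal initial state.* Let $\varphi(0)$ and $p(0)$ be independent centered Gaussians of variance $\theta$. Then $J_0/2\pi\theta$ tends in distribution to $|Z'|^2$, where $Z'$ is an independent copy of $Z$. Suppose the two inequalities in eq. (12) hold for $M_\theta=2\pi\theta[e^{-\kappa}+g(\kappa)]$. Conditioning on $J_0$ and using the rotational invariance of $Z$, we obtain the Weibull law

$$\Pr(1-\eta_E>\delta)=\exp\left(-C_0\delta^{5/4}/M_\theta\right)+o(1). \tag{20}$$

The mean and standard deviation of this limit law are

$$\langle1-\eta_E\rangle\simeq0.578\left[\theta(e^{-\kappa}+g)\right]^{4/5},\qquad\sigma\simeq0.465\left[\theta(e^{-\kappa}+g)\right]^{4/5}. \tag{21}$$

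For large $\kappa$ the width is of order $\theta^{4/5}\kappa^{1/5}=\theta^{2/3}(\kappa\theta^{2/3})^{1/5}$. The second condition in eq. (12) then requires only that $\kappa\theta^{2/3}$ be smaller than some arbitrarily small power of $\varepsilon$. Throughout this range the distribution is narrower than the Kramers scale $\theta^{2/3}$, and the two scales meet at $\kappa\sim\theta^{-2/3}$.

# 4) EXPERIMENTAL BACKGROUND

For a junction, $E$ is the Josephson energy. At 10 mK, critical currents of 1 and 100 μA correspond to $\theta\simeq4\times10^{-4}$ and $4\times10^{-6}$, and typical sweep rates are $10^{-9}$ to $10^{-6}$ [5]. The scale $\theta^{-2/3}$ is then about 180 and 4000 respectively. The condition $\kappa>1$ is therefore far from sufficient for a Kramers analysis. Eq. (21) offers a test with no fitted parameter: the width is 0.805 times the mean distance from the critical current.

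Eq. (3) explains the collapse of the zero-temperature data of [5] onto functions of $\kappa$. For small angles, eq. (13) with $\rho=1$ gives

$$1-\eta_E\simeq0.356\,|\varphi_0|^{8/5}e^{-4\kappa/5}. \tag{22}$$

This is the value at which the peak freezes as the temperature falls. The barrier-lowering estimate of [5] gives $0.260|\varphi_0|^{4/3}$ at $\kappa=0$. The two expressions coincide near $\varphi_0=0.31$, which accounts for the numerical success of that estimate despite its different exponent.

For an angle uniformly distributed in a small interval $[-\varphi_m,\varphi_m]$, eq. (22) gives the saturation width

$$\sigma_{SAT}\simeq0.107\,\varphi_m^{8/5}e^{-4\alpha/5\varepsilon}.$$

This is exponential in the loss and finite at $\alpha=0$, as observed in [5].

Memory of the initial state is lost when $J_0e^{-\kappa}\approx N$, that is, for $\kappa$ of order $\ln(J_0/\theta)$. For $\varphi_0=0.2\pi$, ref. 5 found a width exponent of 0.5 at $\kappa=0.1$ and 1, in agreement with eq. (10), and a larger exponent at $\kappa=10$. In the last case $J_0e^{-\kappa}\simeq5.5\times10^{-5}$, so the thermal term dominates already for $\theta$ above $5\times10^{-6}$.

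Two ranges lie outside our proofs. One is $\kappa\theta^{2/3}$ of order one or larger, where thermal activation takes over. The other is $M$ of order $\varepsilon$ or smaller, where passage through $\eta=1$ is governed by the first Painlevé equation [15].

The exponents 0.59 to 0.70 fitted in [5] for zero initial angle, at $\varepsilon=1.8\times10^{-6}$, lie below the asymptotic value $4/5$. A plausible reason is the proximity of the second range, in which linear response suggests an exponent $1/2$. We have not proved this explanation, and we report no new simulations. Runs at $\varepsilon\sim10^{-9}$ would test eq. (21) directly.

# 5) CONCLUSIONS

We have derived limiting escape distributions for the weakly damped pendulum from its Langevin equation, with no adjustable constants. The change seen numerically near $\kappa=1$ is a smooth crossover, and three distinct thresholds take its place. Discontinuities appear, for large angles, above $\kappa_c$ with $1.25\le\kappa_c<2.41$. Memory of the initial state is lost at $\kappa$ of order $\ln(J_0/\theta)$. The Kramers scale is approached only at $\kappa$ of order $\theta^{-2/3}$. Below this last threshold, and for $\theta\ge\varepsilon^{1-a}$, a thermally prepared junction follows a Weibull law whose width is proportional to $T^{4/5}$.
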